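# Sequential Verification for the Problem of Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many analyses end by reporting the region of the parameter space in which an estimate fell: one model leads a benchmark, certain treatments form the top three, or one route through a network is the cheapest. The data choose the region, and often the time at which sampling stops. Existing stopping rules pay for this with thresholds that grow with the number of regions or with the dimension. We show that no such payment is needed for independent, identically distributed Gaussian vectors and disjoint convex regions. Any two-sided sequential $t$-test, applied without adjustment to each face of the observed region, controls the familywise error over all regions and all times at its nominal level. The covariance matrix may be completely unknown, the dimension may exceed the sample size, and the bound is sharp. At a fixed sample size we allow arbitrary independent variance estimates, which settles the unknown-variance case of Gaussian rank verification. We also prove that any two-sided sequential sign test certifies the mode of a discrete distribution from its two largest counts, even on an infinite alphabet.

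## 1 Introduction

### 1.1 Motivating Example: Evaluating Language Models

Imagine that 100 language models are scored on the same 30 tasks, and that the score vectors of different tasks are independent draws from one Gaussian distribution. The scores have unknown variances and correlations, and their sample covariance matrix is singular. Later the leading model is put to work: it is asked one question repeatedly, and its most frequent answer is reported. An analyst who has never heard of multiple comparisons might proceed as follows, at level $\alpha=0.05$.

1. *Is the observed pattern the true one?* She compares the leader with each of the other 99 models by a paired $t$-test. If every statistic exceeds $2.045$, the two-sided critical value for 29 degrees of freedom, she declares the leader best.

2. *When may we stop?* Alternatively, she adds tasks one at a time. She takes a boundary designed for monitoring a single two-sided $t$-test, and stops when some model is beyond that boundary against every rival.

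3. *Is the most frequent answer the mode?* She takes a sequential sign test designed for two possible answers and applies it to the two largest counts, whichever answers they currently belong to.

| Votes for the runner-up | Unadjusted | Adjusted, $K=10$ | Adjusted, $K=1000$ |
|:-:|:-:|:-:|:-:|
| 0 | 8 | 12 | 19 |
| 2 | 14 | 18 | 26 |
| 5 | 20 | 25 | 34 |

*Table 1. Votes that the leading answer needs in order to be certified at level $0.05$. The last two columns use the rule of Jain et al. (2022) for $K$ possible answers. The unadjusted column uses their rule for $K=2$, which we prove valid for every $K$. Entries are computed from (12), with $\alpha/(K-1)$ in place of $\alpha$ when adjusted.*

The usual justification of such rules divides $\alpha$ by the number of wrong answers. Table 1 shows the cost for the third question. We prove that the division is unnecessary: each of the three analyses has error probability at most $\alpha$. For the first two, the reason has little to do with ranking. It is that the possible conclusions are convex and mutually exclusive.

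### 1.2 General Setting and Main Result

Let $\theta\in\mathbb R^d$ be an unknown parameter. A *claim* $C$ is a finite, nonempty list of inequalities $u'\theta>b$ with $u\ne0$. We write $(u,b)\in C$ for the members of the list, and also use $C$ for the open polyhedron that they define. The claim is *false* if $\theta\notin C$.

A claim $C$ *refines* $\tilde C$ if, for each $(u,\tilde b)\in\tilde C$, it lists some $(u,b)$ with $b\ge\tilde b$. A countable family $\mathcal C$ of claims is *branching* if any two of its members are disjoint or one refines the other. The family is fixed before the data are seen. The $d$ claims "$\theta_i>\theta_j$ for all $j\neq i$" form the basic example, and Section 2.2 gives others.

**Procedure 1.** We observe $Z\sim N(\theta,\Sigma)$, with $\Sigma$ positive definite and unknown, and a statistic $V$ independent of $Z$. For each direction $u$ used in $\mathcal C$ we have a margin $w(u,V)\in[0,\infty)$ that gives a valid two-sided test for that direction alone:

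$$
\mathbb P\big[\,|u'(Z-\theta)|>w(u,V)\,\big]\le\alpha. \tag{1}
$$

Verify every $C\in\mathcal C$ such that $u'Z-b>w(u,V)$ for all $(u,b)\in C$.

**Procedure 2.** We observe independent vectors $X_1,X_2,\ldots\sim N(\theta,\Sigma)$, with $\Sigma$ positive definite and unknown. Let $\bar X_n$ and $S_n$ be the mean and the unbiased sample covariance of the first $n$, and put

$$
T_n(u,b)=\frac{\sqrt n\,(u'\bar X_n-b)}{\sqrt{u'S_nu}},\qquad n\ge2 .
$$

Fix any boundary $c_n\in[0,\infty]$, where $c_n=\infty$ means that no look is taken at time $n$. At time $n$, verify every $C\in\mathcal C$ such that $T_n(u,b)>c_n$ for all $(u,b)\in C$.

**Procedure 3.** We observe independent draws from a distribution $(p_a)$ on a countable alphabet with more than $k$ letters, where $k\ge1$ is fixed. Let $x_n\ge y_n$ be the $k$-th and $(k+1)$-th largest counts after $n$ draws. Fix any boundary $c_m\in[0,\infty]$, $m\ge0$. Whenever $x_n-y_n>c_{x_n+y_n}$, declare that each of the $k$ most frequent letters is strictly more probable than every other letter.

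Write $t_n$ and $z_n$ for the one-sample $t$- and $z$-statistics of the first $n$ terms of a single sequence of independent $N(0,1)$ variables. Write $R_m$ for a simple symmetric random walk started at zero.

**Theorem 1.** *Let $\mathcal C$ be a branching family.*

1. *Procedure 1 verifies a false claim with probability at most $\alpha$. Moreover, $\mathbb P[C\text{ is verified}]\le\alpha\,\mathbb P[Z\in C]$ for each false $C$.*
2. *Procedure 2 ever verifies a false claim with probability at most $\mathbb P[\,|t_n|>c_n\text{ for some }n\ge2\,]$. If $\Sigma$ is known and replaces $S_n$, the same holds with $z_n$, $n\ge1$, in place of $t_n$.*
3. *Procedure 3 ever makes a false declaration with probability at most $\mathbb P[\,|R_m|>c_m\text{ for some }m\,]$.*

The bounds in Parts 2 and 3 are the errors of the corresponding tests for two tied populations, so they cannot be improved. In fact, a boundary is valid for identifying the best of $d$ Gaussian means if and only if it is valid for two (Corollary 6). No martingale structure is required, so group sequential and error-spending boundaries qualify along with anytime-valid ones.

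### 1.3 Related work

The name *problem of regions* is due to Efron and Tibshirani (1998), who attach bootstrap confidence levels to the region containing a Gaussian estimate. Terada and Shimodaira (2017) account for the selection of that region. Both give approximations at a fixed sample size. For one claim chosen in advance, testing its inequalities separately is the intersection–union method of Berger (1982).

The closest exact results concern ranks at a fixed sample size. Gutmann and Maymin (1987) showed that a two-sided comparison of the two largest observations verifies the best of several normal means with a common, possibly unknown, variance. Hung and Fithian (2019) proved this for exponential families with Schur-concave carrier, including the multinomial. We use the accounting of these papers: bound the chance of verifying each wrong answer by a multiple of the chance of selecting it, and sum over disjoint selection events. Goldwasser, Fithian and Hooker (2025) treat known unequal variances, and leave the unknown-variance case open. Sood (2025) treats top-$k$ sets under any known covariance. He shows that two-sided $z$-tests suffice, using the log-concavity of the normal tail as we do, and also gives a sharper conditional test. Part 1 of Theorem 1 removes the assumption of known covariance for the two-sided tests, and extends them from ranks to convex regions.

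Sequential methods have carried a multiplicity term. The likelihood ratio thresholds of Garivier and Kaufmann (2016), Jedra and Proutiere (2020) and Kaufmann and Koolen (2021) grow with the number of arms or the dimension. They allow adaptive sampling of individual arms, which we do not (see Section 6). Arnold et al. (2024) and Khosravi and Huo (2026) observe whole score vectors, as we do. They obtain nonparametric confidence sets for the best model and for all ranks, and handle multiplicity by averaging e-processes.

For the mode, Jain et al. (2022) run a sign test at level $\alpha/(K-1)$, and the same factor appears in Huang et al. (2026). Ota et al. (2026) allow an infinite alphabet, but certify a letter specified in advance. To our knowledge, Parts 2 and 3 are the first exact reductions of these sequential problems to the two-population case for arbitrary boundaries.

Their proofs run time backwards and compare Markov kernels, in the manner of Kamae, Krengel and O'Brien (1977). That additional competitors can only narrow a gap is familiar for ranked Brownian particles (Sarantsev, 2019). The main new ingredient is the one-step inequality of Lemma 5.

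### 1.4 Outline

Section 2 collects the geometric tools and gives examples. Sections 3, 4 and 5 prove the three parts of Theorem 1 in turn, and the last two also compare the resulting rules with earlier ones. Section 6 discusses the limits of the result.

## 2 Convex claims and isoperimetry

### 2.1 Definitions and basic properties

We first reduce branching families to disjoint ones.

**Lemma 2.** *It suffices to prove the familywise bounds for Procedures 1 and 2 when $\mathcal C$ consists of finitely many pairwise disjoint false claims.*

*Proof.* True claims contribute no errors, and the error event for a countable family is an increasing union of the error events for finite subfamilies. Verifying a claim entails verifying every claim that it refines. From a finite family of false claims we may therefore delete, one at a time, any claim that refines another remaining one. The error event does not change, and the surviving claims are disjoint. ∎

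We use two metric probability spaces, each with a measure $\mu$, a distribution function $F$, and a density $f=F'$ supported on $(-\omega,\omega)$.

- *Gaussian space* is $\mathbb R^q$ with Euclidean distance and standard Gaussian measure. Here $F=\Phi$ and $\omega=\infty$.
- *The sphere* is the unit sphere of $\mathbb R^q$, $q\ge2$, with angular distance and uniform measure. Here $F$ is the distribution function of $\arcsin Y_1$ for $Y\sim\mu$, so $f(x)\propto\cos^{q-2}x$ and $\omega=\pi/2$.

In both cases $f$ is even and log-concave, and so $F$ is log-concave. Consequently, for $r\ge0$,

$$
\frac{f(x)}{f(x+r)}\quad\text{and}\quad\frac{F(x)}{F(x+r)}\quad\text{are nondecreasing on }(-\omega,\omega-r). \tag{2}
$$

Let $E^r$ denote the set of points at distance less than $r$ from $E$. The isoperimetric inequality (Lévy and Schmidt for the sphere; Sudakov, Tsirelson and Borell for Gaussian space; see Ledoux, 2001, Chapter 2) states that for a Borel set $E$, $x\in(-\omega,\omega)$ and $r>0$,

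$$
\mu(E)=F(x)\quad\Longrightarrow\quad\mu(E^r)\ge F(x+r). \tag{3}
$$

The inequality of Ehrhard (1983) states that in Gaussian space, for convex sets $A,B$ with measures in $(0,1)$ and $\lambda\in(0,1)$,

$$
\Phi^{-1}\big(\mu(\lambda A+(1-\lambda)B)\big)\ge\lambda\,\Phi^{-1}(\mu(A))+(1-\lambda)\,\Phi^{-1}(\mu(B)). \tag{4}
$$

The next lemma says that many well-separated sets hold no more mass than two opposite tails.

**Lemma 3.** *In either space, let $r,s\ge0$ with $r+s<\omega$, and put $Q(s)=F(s-r)+F(-s-r)$.*

1. *$Q$ is nondecreasing on $[0,\omega-r)$.*
2. *Let $E_0,\ldots,E_m$ be open, possibly empty, sets such that points of different sets are more than $2r$ apart. If $\mu(E_0)\le F(s-r)$ and $\mu(E_i)\le F(-s-r)$ for each $i\ge1$, then $\sum_{i=0}^m\mu(E_i)\le Q(s)$.*

*Proof.* The first point holds because $Q'(s)=f(s-r)-f(s+r)\ge0$.

The second is trivial for $r=0$, when $Q=1$. Let $r>0$ and $\lambda=F(-s-r)/F(-s)$. By (2) and the first point,

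$$
\lambda\le F(-r)/F(0)=Q(0)\le Q(s). \tag{5}
$$

A nonempty $E_i$ with $i\ge1$ has measure $F(x_i)$ for some $x_i\in(-\omega,-s-r]$. By (2) and (3), $\mu(E_i)\le\lambda F(x_i+r)\le\lambda\mu(E_i^r)$. The sets $E_0^r,\ldots,E_m^r$ are disjoint, so

$$
\sum_{i=0}^m\mu(E_i)\le\mu(E_0)+\lambda\big(1-\mu(E_0^r)\big).
$$

If $E_0$ is empty, (5) finishes the proof. Otherwise $\mu(E_0)=F(x)$ with $x\in(-\omega,s-r]$, and by (3) the right side is at most

$$
\eta(x)=F(x)+\lambda\big(1-F(x+r)\big).
$$

By (2), the derivative $f(x)-\lambda f(x+r)$ can change sign only from negative to positive. Hence $\eta$ is bounded on $(-\omega,s-r]$ by the larger of its limits at the two ends. The left limit is at most $\lambda\le Q(s)$, and $\eta(s-r)=F(s-r)+\lambda F(-s)=Q(s)$. ∎

### 2.2 Examples

**Example 1 (Ranks and gaps).** Each of the following three families is branching.

- For fixed $k$, one claim for each set $L$ of size $k$, listing $\theta_i>\theta_j$ for $i\in L$ and $j\notin L$.
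- One claim for each sequence of distinct indices $(i_1,\ldots,i_l)$ with $l<d$, listing $\theta_{i_h}>\theta_j$ for $h\le l$ and $j\notin\{i_1,\ldots,i_h\}$.
- One claim for each $i$ and rational $\delta\ge0$, listing $\theta_i-\theta_j>\delta$ for $j\ne i$.

They verify, respectively, the top $k$ as a set, as many leading ranks as the data support, and a lower bound on the winner's lead.

**Example 2 (The Behrens–Fisher model).** Take independent normal samples with sizes $n_i\ge2$ and unknown, unrelated variances. Let $Z$ contain the sample means and $V$ the sample variances $s_i^2$. For the contrast $\theta_i-\theta_j$, let the margin be $(s_i^2/n_i+s_j^2/n_j)^{1/2}$ times the upper $\alpha/2$ quantile of Student's distribution with $\min(n_i,n_j)-1$ degrees of freedom. This margin satisfies (1) for all variances (Mickey and Brown, 1966). Thus these unadjusted tests verify the claims of any one family in Example 1, in finite samples. This answers the question of Goldwasser, Fithian and Hooker (2025).

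**Example 3 (Combinatorial optimization).** Let $\mathcal X\subset\mathbb R^d$ be a finite set of actions, such as paths or matchings, with values $x'\theta$. The claims "$(x-\tilde x)'\theta>0$ for all $\tilde x\in\mathcal X\setminus\{x\}$" are disjoint. The empirical optimum can therefore be certified with a one-dimensional boundary, even when $\mathcal X$ is exponentially large.

**Example 4 (Curved regions).** Given disjoint open convex regions, verify a region at time $n$ if $c_n<\infty$ and the region contains the possibly degenerate ellipsoid

$$
\big\{\bar X_n+c_nS_n^{1/2}y/\sqrt n:\ |y|\le1\big\}.
$$

Part 2 of Theorem 1 still applies. There are countably many regions, so it is enough to treat finitely many false ones. Separating each from the others and from $\theta$ by hyperplanes places them inside disjoint false polyhedra. The ellipsoid lies in a polyhedron exactly when all of its statistics $T_n(u,b)$ exceed $c_n$.

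Convexity is essential here. With known $\Sigma=I$ and $\theta=0$, the single region $\mathbb R^d\setminus\{0\}$ would be verified at time $n$ with probability $\mathbb P[\chi^2_d>c_n^2]$.

## 3 Unknown Variances: Is the Observed Pattern the True One?

An estimated covariance moves the faces of a claim inward by different random amounts. The following lemma bounds the effect by a fixed mixture of one-dimensional tails.

**Lemma 4.** *In Gaussian space, let $v_1,\ldots,v_m$ be unit vectors, let $\beta\in\mathbb R^m$, and for $x\in\mathbb R^m$ put*

$$
P_x=\{y:\ v_j'y>\beta_j+x_j\text{ for all }j\}.
$$

*If $0\notin P_0$, there is a probability vector $\pi$, not depending on $x$, such that*

$$
\mu(P_x)\le\mu(P_0)\sum_{j=1}^m\pi_j\cdot2\Phi(-x_j)\qquad\text{for all }x\in[0,\infty)^m.
$$

*Proof.* We may assume that $P_0$ is nonempty. Put $\psi(x)=\Phi^{-1}(\mu(P_x))$, with the value $-\infty$ when $P_x$ is empty. Some $\beta_j$ is nonnegative, so $\psi(0)\le0$.

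Since $\lambda P_x+(1-\lambda)P_{\tilde x}\subseteq P_{\lambda x+(1-\lambda)\tilde x}$, inequality (4) shows that $\psi$ is concave. It is finite near $0$, so it has a supergradient there: for some $\gamma\in\mathbb R^m$,

$$
\psi(x)\le\psi(0)-\gamma'x\qquad\text{for all }x.
$$

As $\psi$ is nonincreasing in each coordinate, every $\gamma_j$ is nonnegative. For $\epsilon>0$ the set $P_{(-\epsilon,\ldots,-\epsilon)}$ contains the $\epsilon$-neighborhood of $P_0$, so (3) gives

$$
\psi(0)+\epsilon\le\psi(-\epsilon,\ldots,-\epsilon)\le\psi(0)+\epsilon\sum_j\gamma_j .
$$

Hence $\sum_j\gamma_j\ge1$. Take $\pi=\gamma/\sum_j\gamma_j$. For $x\in[0,\infty)^m$,

$$
\mu(P_x)\le\Phi\big(\psi(0)-\pi'x\big)\le\Phi(\psi(0))\,\frac{\Phi(-\pi'x)}{\Phi(0)}\le\mu(P_0)\sum_j\pi_j\cdot2\Phi(-x_j).
$$

The second step uses (2) and $\psi(0)\le0$. The third uses the convexity of $t\mapsto\Phi(-t)$ on $[0,\infty)$. ∎

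**Part 1 of Theorem 1.** *In Procedure 1, each false claim satisfies $\mathbb P[C\text{ is verified}]\le\alpha\,\mathbb P[Z\in C]$, and the familywise error is at most $\alpha$.*

*Proof.* Let the false claim $C$ list $(u_j,b_j)$ for $j\le m$. Write $Z=\theta+\Sigma^{1/2}Y$ and $\sigma_j^2=u_j'\Sigma u_j$, and set

$$
v_j=\frac{\Sigma^{1/2}u_j}{\sigma_j},\qquad \beta_j=\frac{b_j-u_j'\theta}{\sigma_j},\qquad W_j=\frac{w(u_j,V)}{\sigma_j}.
$$

Then $0\notin P_0$, the event $Z\in C$ is $Y\in P_0$, and $C$ is verified exactly when $Y\in P_W$. Since $W$ is independent of $Y$, condition (1) reads $\mathbb E[2\Phi(-W_j)]\le\alpha$. Lemma 4 gives

$$
\mathbb P[C\text{ is verified}]=\mathbb E[\mu(P_W)]\le\mu(P_0)\sum_j\pi_j\,\mathbb E[2\Phi(-W_j)]\le\alpha\,\mathbb P[Z\in C].
$$

Over disjoint claims these bounds sum to at most $\alpha$, and Lemma 2 completes the proof. ∎

## 4 Continuous Monitoring: When May We Stop?

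Given the sufficient statistics at time $n$, the distribution of the past does not involve $\theta$. We will show that deleting the last observation is no more likely to carry the estimate deep inside one of many claims than inside one of two complementary half-spaces. The geometric statement comes first.

**Lemma 5.** *Consider finitely many pairwise disjoint polyhedra*

$$
P_i=\{y\in\mathbb R^q:\ \tau_j+v_j'y>0\text{ for all }j\in J_i\},
$$

*where the $v_j$ are unit vectors and each $J_i$ is finite and nonempty. Let $g=\max\{0,\ \max_i\min_{j\in J_i}\tau_j\}$ and $\kappa\in[0,\infty)$.*

1. *If $Y$ is standard Gaussian, then*
$$
\mathbb P\Big[\max_i\min_{j\in J_i}(\tau_j+v_j'Y)>\kappa\Big]\le\mathbb P\big[\,|g+Y_1|>\kappa\,\big].
$$
2. *If $q\ge2$ and $Y$ is uniform on the unit sphere, then*
$$
\mathbb P\Bigg[\max_i\min_{j\in J_i}\frac{\tau_j+v_j'Y}{\sqrt{1-(v_j'Y)^2}}>\kappa\Bigg]\le\mathbb P\Bigg[\frac{|g+Y_1|}{\sqrt{1-Y_1^2}}>\kappa\Bigg].
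$$

*Both right sides are nondecreasing in $g\ge0$.*

*Proof.* If $g>0$, exactly one polyhedron contains the origin, and we label it $P_0$. It contains the open ball of radius $g$ about the origin, and one of its inequalities has $\tau_j=g$. If $g=0$, no polyhedron contains the origin, and we put $P_0=\emptyset$. In either case the separating hyperplane theorem shows that

$$
\text{each }P_i\text{ with }i\neq0\text{ lies in }\{y:\ -g+v'y>0\}\text{ for some unit vector }v. \tag{6}
$$

**The Gaussian case.** The event on the left is $Y\in\bigcup_iE_i$, where $E_i$ is the open set of points whose closed $\kappa$-ball lies in $P_i$. Points of different $E_i$ are more than $2\kappa$ apart. We have $\mu(E_0)\le\Phi(g-\kappa)$, and (6) gives $\mu(E_i)\le\Phi(-g-\kappa)$ for $i\ne0$. Lemma 3, with $r=\kappa$ and $s=g$, yields both the inequality and the monotonicity.

**Tangent discs.** For the spherical case, attach to each unit vector $y$ the disc

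$$
\Gamma(y)=\{y+z:\ z\perp y,\ |z|\le\kappa\}.
$$

For a unit vector $v$, the minimum of $x\mapsto\tau+v'x$ over $\Gamma(y)$ is $\tau+v'y-\kappa\sqrt{1-(v'y)^2}$. Up to a null set, the event on the left is therefore $Y\in\bigcup_iE_i$, where now $E_i=\{y:\Gamma(y)\subset P_i\}$. These sets are open in the sphere.

Put $r=\arctan\kappa$. If unit vectors $y$ and $\tilde y$ make an angle $\phi\le2r$, the point $(y+\tilde y)/(1+\cos\phi)$ has inner product $1$ with each of them. Its squared length is $1/\cos^2(\phi/2)\le1+\kappa^2$, so it lies in both discs. Since the $P_i$ are disjoint, points of different $E_i$ are more than $2r$ apart.

**One half-space.** For $|\tau|<1$ and a unit vector $v$, we claim that

$$
\mu\big\{y:\ \tau+v'x>0\text{ on }\Gamma(y)\big\}=F\big(\arcsin(\tau\cos r)-r\big). \tag{7}
$$

Write $v'y=\sin\phi$ with $|\phi|\le\pi/2$. The condition $\tau+\sin\phi>\kappa\cos\phi$ is equivalent to $\sin(\phi-r)>-\tau\cos r$. It fails when $\phi-r\le-\pi/2$, because then $\sin(\phi-r)\le-\cos r$. On the remaining range the sine is increasing. So the condition is $\phi>r-\arcsin(\tau\cos r)$, and (7) follows from the symmetry of $f$.

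**The bound.** Suppose that $g<1$, and put $s=\arcsin(g\cos r)<\pi/2-r$. By (6) and (7), $\mu(E_0)\le F(s-r)$ and $\mu(E_i)\le F(-s-r)$ for $i\ne0$. Lemma 3 bounds the left side by $Q(s)$. By (7) with $\tau=\pm g$, this equals the right side.

If $g\ge1$, then (6) shows that no $P_i$ with $i\ne0$ meets the sphere, so only $E_0$ can be nonempty. The inequality of $P_0$ with $\tau_j=g$ then gives the bound.

**Monotonicity.** The right side is nondecreasing for $g\in[0,1)$ by Lemma 3. It is nondecreasing for $g\ge1$ because there $|g+Y_1|=g+Y_1$. It is continuous at $g=1$, since $Y_1$ has no atoms and $(1+y)^2=\kappa^2(1-y^2)$ has at most two roots. ∎

**Part 2 of Theorem 1.** *Procedure 2 ever verifies a false claim with probability at most $\mathbb P[\,|t_n|>c_n\text{ for some }n\ge2\,]$. With known covariance the bound is $\mathbb P[\,|z_n|>c_n\text{ for some }n\ge1\,]$.*

*Proof.* By Lemma 2, take $\mathcal C$ to be a finite family of disjoint false claims. By monotone convergence it suffices to consider times up to a finite horizon $N$. Put

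$$
D_n=\max\Big\{0,\ \max_{C\in\mathcal C}\ \min_{(u,b)\in C}T_n(u,b)\Big\},
$$

so that an error occurs at time $n$ exactly when $D_n>c_n$. Let $\mathcal G_n$ be generated by $\bar X_n$, $S_n$ and $X_{n+1},\ldots,X_N$. Then $D_n$ is $\mathcal G_n$-measurable and $\mathcal G_n\subseteq\mathcal G_{n-1}$.

The argument has three steps: comparing $D_N$ with $|t_N|$, comparing one backward transition, and chaining the transitions.

**The horizon.** For $c\ge0$, apply Part 1 with $Z=\bar X_N$, $V=S_N$ and $w(u,V)=c\sqrt{u'S_Nu/N}$. This gives

$$
\mathbb P[D_N>c]\le\mathbb P[\,|t_N|>c\,]. \tag{8}
$$

**Deleting one observation.** Fix $3\le n\le N$ and put $q=n-1$. The Helmert vectors

$$
\xi_l=\sqrt{(l-1)/l}\,(\bar X_{l-1}-X_l),\qquad l=2,\ldots,n,
$$

are independent $N(0,\Sigma)$ vectors, independent of $(\bar X_n,X_{n+1},\ldots,X_N)$. Let $A$ be the $d\times q$ matrix with these columns. Then

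$$
(n-1)S_n=AA',\qquad (n-2)S_{n-1}=AA'-\xi_n\xi_n',\qquad \bar X_{n-1}=\bar X_n+\frac{\xi_n}{\sqrt{n(n-1)}}.
$$

Let $O$ be a uniformly distributed orthogonal $q\times q$ matrix, independent of the data. Put $B=AO'$, and let $Y$ be the last column of $O$, so that $BB'=AA'$ and $\xi_n=BY$. The law of $A$ is invariant under right multiplication by orthogonal matrices. Hence $Y$ is uniform on the sphere and independent of $(B,\bar X_n,X_{n+1},\ldots,X_N)$. We condition on these variables, whose $\sigma$-field contains $\mathcal G_n$.

For each inequality $(u,b)$ we have $B'u\ne0$ almost surely. Put $v=B'u/|B'u|$ and $\tau=T_n(u,b)$. For $y\in\mathbb R^q$,

$$
u'\Big(\bar X_n+\frac{By}{\sqrt{n(n-1)}}\Big)-b=\frac{|B'u|}{\sqrt{n(n-1)}}\,(\tau+v'y).
$$

The preimages of the claims under the affine map $y\mapsto\bar X_n+By/\sqrt{n(n-1)}$ are therefore disjoint polyhedra of the form in Lemma 5, with $g=D_n$. Also $(n-2)\,u'S_{n-1}u=|B'u|^2\,(1-(v'Y)^2)$, and so

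$$
T_{n-1}(u,b)=\sqrt{\frac{n-2}{n}}\;\frac{\tau+v'Y}{\sqrt{1-(v'Y)^2}}. \tag{9}
$$

Let $K_n(g,\cdot)$ be the law of $\sqrt{(n-2)/n}\;|g+Y_1|/\sqrt{1-Y_1^2}$. By the spherical case of Lemma 5, $K_n(g,\cdot)$ is stochastically nondecreasing in $g$, and the conditional law of $D_{n-1}$ is stochastically at most $K_n(D_n,\cdot)$. Thus, for every bounded nondecreasing function $h$,

$$
\mathbb E[h(D_{n-1})\mid\mathcal G_n]\le\int h(x)\,K_n(D_n,dx). \tag{10}
$$

Consider the special case $d=1$, $\theta=0$, with the two claims $\theta>0$ and $\theta<0$. There $D_n=|t_n|$, and (9) shows that (10) is an equality.

**Chaining the steps.** Define $h_2(g)=1\{g>c_2\}$. For $n\ge3$, define $h_n(g)=1$ if $g>c_n$, and $h_n(g)=\int h_{n-1}(x)\,K_n(g,dx)$ otherwise. Each $h_n$ is nondecreasing with values in $[0,1]$. Induction on $n$, using (10) and the tower property, gives

$$
\mathbb P[D_l>c_l\text{ for some }l\le n\mid\mathcal G_n]\le h_n(D_n),
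$$

with equality in the special case. By (8), the error probability up to time $N$ is therefore at most

$$
\mathbb E[h_N(D_N)]\le\mathbb E[h_N(|t_N|)]=\mathbb P[\,|t_l|>c_l\text{ for some }l\le N\,].
$$

**Modification for known covariance.** Omit $S_n$ from $\mathcal G_n$. Inequality (8) holds with $z_N$ by Part 1. For $n\ge2$, the vector $Y=\Sigma^{-1/2}\xi_n$ is standard Gaussian and independent of $\mathcal G_n$. Use $\Sigma^{1/2}$ in place of $B$. The preimages of the claims now have $\tau=\sqrt{n-1}\,T_n(u,b)$, and (9) becomes

$$
T_{n-1}(u,b)=(\tau+v'Y)/\sqrt n .
$$

The Gaussian case of Lemma 5 gives (10), with $K_n(g,\cdot)$ the law of $|\sqrt{n-1}\,g+Y_1|/\sqrt n$. The induction is unchanged, starting from $h_1(g)=1\{g>c_1\}$. ∎

### 4.1 Sharpness and Comparison of Thresholds

**Corollary 6.** *Fix $d\ge2$ and $\Sigma$, and let $\mathcal C$ consist of the claims "$\theta_i>\theta_j$ for all $j\ne i$". The supremum over $\theta$ of the error probability of Procedure 2 equals $\mathbb P[\,|t_n|>c_n\text{ for some }n\ge2\,]$.*

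*Proof.* Part 2 gives the upper bound. For the lower bound take $\theta_1=\theta_2=0$, so that every claim is false, and let the other means tend to $-\infty$. Up to any fixed horizon, the statistics comparing populations 1 and 2 with the others tend to $+\infty$. The statistic comparing 1 with 2 is a copy of the process $t_n$. Now let the horizon grow. ∎

With known covariance and $\bar X_n\in C$, the generalized log-likelihood ratio for $C$ against its complement is $\frac12\min_{(u,b)\in C}T_n(u,b)^2$. The process $(n+1)^{-1/2}\exp\{nz_n^2/(2n+2)\}$ is a nonnegative martingale with initial value one (Robbins, 1970). By Ville's inequality and Part 2, a valid threshold for the log-likelihood ratio is

$$
\Big(1+\frac1n\Big)\log\frac{\sqrt{n+1}}{\alpha}, \tag{11}
$$

for every dimension and every branching family. A union bound over $K-1$ wrong answers would replace $\alpha$ by $\alpha/(K-1)$ in (11). A $d$-dimensional mixture would replace $\sqrt{n+1}$ by $(n+1)^{d/2}$. The saving is greatest when there are many candidates and few serious contenders, and the analyst need not know which those are.

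## 5 Counts: Is the Most Frequent Answer the Mode?

For counts we again delete observations one at a time. We measure progress by the sum of the two counts being compared, which is the conditioning statistic of the fixed-sample test in Hung and Fithian (2019). On this clock, other letters can only push the two counts together.

**Part 3 of Theorem 1.** *Procedure 3 ever makes a false declaration with probability at most $\mathbb P[\,|R_m|>c_m\text{ for some }m\,]$.*

*Proof.* By monotone convergence, we may assume that $c_m=\infty$ for all $m$ beyond some $m_0$. Let $p_{(1)}\ge p_{(2)}\ge\cdots$ be the ordered probabilities. If $p_{(k)}=0$, then $x_n=y_n=0$ and nothing is declared, so assume $p_{(k)}>0$.

Put $M_n=x_n+y_n$. When $x_n>y_n$, the set $L_n$ of the $k$ most frequent letters is well defined. Call time $n$ *misleading* if $x_n>y_n$ and $\min_{a\in L_n}p_a\le\max_{a\notin L_n}p_a$. Define $D_n=x_n-y_n$ at misleading times, and $D_n=M_n\bmod2$ at all other times.

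**The two-letter problem.** For $0\le g\le m$ with $g\equiv m\pmod2$, let

$$
h_m(g)=\mathbb P\big[\,|R_l|>c_l\text{ for some }l\le m\ \big|\ R_m=g\,\big].
$$

Then $h_0(0)=0$, and $h_m(g)=1$ if $g>c_m$. For $m\ge1$ and $g\le c_m$, conditioning on the last step gives

$$
h_m(g)=\frac{m+g}{2m}\,h_{m-1}(|g-1|)+\frac{m-g}{2m}\,h_{m-1}(g+1),
$$

where the last term is absent if $g=m$.

Suppose that $h_{m-1}$ is nondecreasing. Then $h_m(g)\ge h_{m-1}(|g-1|)$ for all $g$. If $g\le c_m$ and $g<m$, we also have

$$
h_m(g)\le h_{m-1}(g+1)\le h_m(g+2).
$$

By induction every $h_m$ is nondecreasing, and these inequalities hold for all $m$. In particular, $\ell_m=h_m(m\bmod2)$ is nondecreasing in $m$.

**Deleting one observation.** Let $N(n)=(N_a(n))_a$ be the vector of counts, and put $H_n=h_{M_n}(D_n)$. We show by induction that

$$
\mathbb P[\text{false declaration by time }n\mid N(n)]\le H_n .
$$

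This is clear for $n=0$. It is also clear if a false declaration is made at time $n$, since then $H_n=1$. In the remaining cases, the $n$-th draw being independent of the past, it suffices to show that $\mathbb E[H_{n-1}\mid N(n)]\le H_n$.

Given $N(n)$, the last draw is the letter $a$ with probability $N_a(n)/n$. Deleting it lowers one entry of the sorted counts by one. So $(x,y)=(x_n,y_n)$ stays fixed, or moves to $(x-1,y)$ or to $(x,y-1)$. Moreover, if $x>y$, then either $x_{n-1}=y_{n-1}$ or $L_{n-1}=L_n$.

Suppose first that time $n$ is not misleading. If $x=y$, then $x_{n-1}-y_{n-1}\le1$. If $x>y$, then time $n-1$ is not misleading either. In both cases $D_{n-1}=M_{n-1}\bmod2$, so $H_{n-1}=\ell_{M_{n-1}}\le\ell_{M_n}=H_n$.

Suppose next that time $n$ is misleading, with $m=x+y$ and $0<g=x-y\le c_m$. Then $D_{n-1}=x_{n-1}-y_{n-1}$. The move to $(x-1,y)$ occurs whenever the deleted letter has count $x$, so its probability is at least $x/n$. The move to $(x,y-1)$ requires the deleted letter to be the only one with count $y$, so its probability is at most $y/n$. The first move cannot raise $H$, and the second cannot lower it. Hence

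$$
\mathbb E[H_{n-1}\mid N(n)]-H_n\le\frac xn\big(h_{m-1}(g-1)-h_m(g)\big)+\frac yn\big(h_{m-1}(g+1)-h_m(g)\big),
$$

with the last term absent if $y=0$. The right side is zero by the recursion for $h_m$. This completes the induction.

**Sending the horizon to infinity.** By the strong law and Scheffé's lemma, $\sum_a|N_a(n)/n-p_a|\to0$ almost surely. Thus $M_n/n\to p_{(k)}+p_{(k+1)}>0$. If $p_{(k)}>p_{(k+1)}$, only finitely many times are misleading. If $p_{(k)}=p_{(k+1)}$, then $(x_n-y_n)/n\to0$. Either way, $M_n\to\infty$ and $D_n/M_n\to0$ almost surely.

Given $R_m=g$, the first $m_0$ steps of the walk are drawn without replacement from $m$ signs, of which a fraction $(1+g/m)/2$ are positive. As $m\to\infty$ with $g/m\to0$, their law tends to that of independent fair signs. Therefore

$$
H_n\to\mathbb P[\,|R_l|>c_l\text{ for some }l\le m_0\,]\quad\text{almost surely}.
$$

The probability of a false declaration by time $n$ is at most $\mathbb E[H_n]$, and bounded convergence finishes the proof. ∎

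### 5.1 Sample Size for the Mode

Take $k=1$ and $\alpha\in(0,1)$. For a fair coin that has shown $x$ heads and $y$ tails, the quantity $\int_0^1(2s)^x(2-2s)^y\,ds$ is a nonnegative martingale with initial value one. With $m=x+y$, it is at least $1/\alpha$ exactly when

$$
(m+1)\binom my2^{-m}\le\alpha . \tag{12}
$$

This condition has the form $|x-y|>c_m$ with $c_m\ge0$. By Ville's inequality and Part 3, applying (12) to the two largest counts has error at most $\alpha$ on any countable alphabet. It is the PPR-1v1 rule of Jain et al. (2022) with the factor $K-1$ removed, and it stops no later than that rule on every sample path. Its running time can be bounded without reference to the alphabet.

**Proposition 7.** *Let $p=p_{(1)}$, $\Delta=p_{(1)}-p_{(2)}>0$ and $\nu=144\,p/\Delta^2$. The first time $\mathcal T$ at which (12) certifies the true mode satisfies*

$$
\mathbb E[\mathcal T]\le2\nu\log(2\nu/\alpha)+2 .
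$$

*Proof.* Go through the letters other than the mode and put them in bins of mass at most $p-\Delta/2$, opening a new bin whenever the next letter does not fit. Two consecutive bins have total mass above $p/2$, so there are at most $5/p$ bins.

At time $n$, consider the events that the mode has count below $n(p-\Delta/6)$, or that a given bin has count above $n(p-\Delta/3)$. Each is a deviation of at least $n\Delta/6$ by a binomial variable with variance at most $np$. By Bernstein's inequality, each has probability at most $\exp\{-n\Delta^2/(76p)\}\le e^{-n/\nu}$. There are at most $6/p\le\nu$ such events.

If none occurs, the mode leads and $(x-y)^2/(2m)\ge n/\nu$. Here we use that $(x-y)^2/(x+y)$ increases in $x$ and decreases in $y$ when $x\ge y$. Hoeffding's bound $\binom my2^{-m}\le e^{-(x-y)^2/(2m)}$ then shows that the left side of (12) is at most $(n+1)e^{-n/\nu}$.

For $n\ge n_0=2\nu\log(2\nu/\alpha)$ this is at most $\alpha$, because

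$$
\frac n\nu\ge\log\Big(1+\frac n{2\nu}\Big)+\log\frac{2\nu}\alpha\ge\log\frac{n+1}\alpha .
$$

Thus $\mathbb P[\mathcal T>n]\le\nu e^{-n/\nu}$ for $n\ge n_0$. These terms sum to at most $2\nu^2e^{-n_0/\nu}\le1$, and there are at most $n_0+1$ earlier terms. ∎

For a letter specified in advance, Ota et al. (2026) prove a minimax lower bound of order $(p/\Delta^2)\log(1/\alpha)$ when $p\le1/2$. Their upper bound has order $\Delta^{-2}$ up to logarithms, and they leave open the gap for small $p$. Proposition 7 removes the extra factor $1/p$ and matches their lower bound up to a constant whenever $\alpha\le\Delta$, without specifying the letter in advance.

## 6 Discussion

When the possible conclusions are convex and mutually exclusive, letting Gaussian data choose among them costs no more than letting the data choose a sign. This remains exactly true with an unknown covariance matrix and under any monitoring boundary. The same reduction holds for the most probable letters of a discrete distribution.

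The theorem has limits. Parts 1 and 2 are exact statements about Gaussian data, and they do not cover overlapping claims such as all pairwise comparisons. Part 2 also uses the fact that each observation is a whole vector, and this assumption cannot simply be dropped.

To see why, take $d$ independent $N(-1,1)$ streams with known variance, and the disjoint false claims

$$
C_j:\quad\theta_1<0,\ \ldots,\ \theta_{j-1}<0,\ \theta_j>0 .
$$

Observe the streams one after another, $N$ times each, and test each inequality with the boundary from (11) at its own sample size. As $N\to\infty$, every completed stream is found to be negative with probability tending to one. Claim $C_j$ is then verified whenever the first observation of stream $j$ exceeds $c_1$. These $d$ events are independent and have a fixed positive probability, so the error tends to one as $d$ grows. It remains open which unequal or adaptive sampling schemes preserve a threshold free of $d$.
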